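# General limsup law of the iterated logarithm for random walks among independent long-range conductances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the almost sure upper growth of the random walk $X$ among independent conductances on $\mathbb Z^d$, $d\ge3$, with edges of all lengths. We assume only translation invariance, local finiteness and a lower bound on the nearest-neighbour conductances. No moment or scaling condition is imposed. We construct one Lévy process $Y$ such that $\limsup|X_t|/\Psi(t)=\limsup|Y_t|/\Psi(t)$ almost surely for every non-decreasing $\Psi$. In the case of infinite variance, $Y$ is given by an explicit formula. Consequently, a ratio test on the laws of the conductances decides whether some $\Psi$ makes the limsup positive and finite. We also obtain a strong invariance principle and a necessary and sufficient condition for the Hartman–Wintner law.

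## 1. Introduction and general result

The law of the iterated logarithm (LIL) gives the exact almost sure growth of a random path. For a symmetric Lévy process $Y$, two kinds of answer occur. If $0<E|Y_1|^2<\infty$, then by [17],
$$\limsup_{t\to\infty}\frac{|Y_t|}{\sqrt{t\log\log t}}\in(0,\infty).\tag{1.1}$$
If $Y$ is $\alpha$-stable with $\alpha<2$, then by [20], for every non-decreasing $\Psi$,
$$\limsup_{t\to\infty}\frac{|Y_t|}{\Psi(t)}=0\text{ or }\infty\quad\text{according as}\quad\int^\infty\Psi(t)^{-\alpha}dt<\infty\text{ or }=\infty.\tag{1.2}$$
For symmetric i.i.d. sums, the boundary between these behaviours was found by Feller, Rogozin, Heyde and Kesten [14, 25, 18, 19]. A function $\Psi$ with positive finite limsup exists exactly when the steps lie in the domain of partial attraction of the normal law.

Cho, Kim and Lee [10] asked for the corresponding criterion for Markov processes. They proved a ratio test under bounds on exit times, jump tails and heat kernels that hold uniformly over many starting points. As an application, they obtained (1.2) for conductances $w_{xy}|x-y|^{-d-\alpha}$ under moment conditions on $w$. Their method does not identify the limsup when it is positive and finite. Its hypotheses also fail in basic models: in long-range percolation, most vertices have no long edge while a few have a very long one.

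For nearest-neighbour models, laws of type (1.1) were proved in [13, 22, 16]. For long-range models, scaling limits and homogenization are known in stable regimes [11, 2, 8], in the diffusive regime under moment conditions [4], and at the critical exponent [5, 7]. A scaling limit does not determine the limsup, which is decided by rare events. This leaves the following question.

> **(Q)** For independent conductances with arbitrary laws, what is $\limsup|X_t|/\Psi(t)$, and when can it be positive and finite?

Under the ellipticity condition (A2) below, the answer is as follows.

> **(A)** The limsup equals that of a Lévy process which does not depend on $\Psi$. It is positive and finite for some $\Psi$ exactly when the kernel $\mathbf E[\omega_{0z}\wedge1]$ satisfies the classical ratio test.

We now fix the setup. Every pair $e=\{x,y\}$ of distinct points of $\mathbb Z^d$ is an edge, with *vector* $\pm(y-x)$ and *length* $|y-x|$. The conductances $\omega_e\in[0,\infty)$ are independent under $\mathbf P$, and the law of $\omega_e$ depends only on the vector of $e$. Write
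$$\omega_z:=\omega_{0z},\qquad \nu(z):=\mathbf E[\omega_z\wedge1],\qquad m_2:=\sum_z|z|^2\nu(z).$$
For a symmetric kernel $\mu$, put $\Phi_\mu(\xi):=\sum_z\mu(z)(1-\cos\xi\cdot z)$.

*Throughout the paper, we assume the following.*

**(A1)** $\sum_z\nu(z)<\infty$.

**(A2)** There are a deterministic symmetric kernel $0\le\kappa\le1$ and constants $c>0$, $\alpha\in(0,2]$ with $\alpha<d$, such that $\omega_z\ge\kappa(z)$ a.s. and $\Phi_\kappa(\xi)\ge c|\xi|^\alpha$ on $[-\pi,\pi]^d$.

Condition (A1) is equivalent to $\sum_z\omega_z<\infty$ a.s., which is needed to define the walk. Condition (A2) holds if $d\ge3$ and the nearest-neighbour conductances are bounded away from zero. It also holds if $\omega_z\ge c|z|^{-d-\alpha}$ with $\alpha<d\wedge2$.

Let $X$ start at $0$ and jump from $x$ to $y$ at rate $\omega_{xy}$. Let $g=g(\omega)$ be the expected total time that $X$ spends at $0$. Define the *effective jump kernel*
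$$\nu_*(z):=\mathbf E\left[\frac{\omega_z}{1+\omega_z(g'+g'')}\right],$$
where $g',g''$ are copies of $g$, and $g',g'',\omega_z$ are independent. We will see that $\nu_*\asymp\nu$.

Let $\mathcal M_+$ be the set of positive non-decreasing functions on $(0,\infty)$. For $X$, "a.s." means almost surely in $\mathbf P$-almost every environment.

**Theorem 1.1.** *There is a symmetric Lévy process $Y$ on $\mathbb R^d$ such that, for every norm $\|\cdot\|$ and every $\Psi\in\mathcal M_+$,*
$$\limsup_{t\to\infty}\frac{\|X_t\|}{\Psi(t)}=\limsup_{t\to\infty}\frac{\|Y_t\|}{\Psi(t)}\qquad\text{a.s.},$$
*where the right side is a constant in $[0,\infty]$.*

*If $m_2=\infty$, then $Y$ is the compound Poisson process with jump rates $\nu_*$. If $m_2<\infty$, then $Y$ is obtained from that process by replacing the jumps below some fixed length by a non-degenerate Brownian motion.*

To state the ratio test, set
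$$T(r):=\sum_{|z|>r}\nu(z),\qquad h(r):=\sum_z\nu(z)\Big(1\wedge\frac{|z|^2}{r^2}\Big),\qquad \psi:=\frac1T,\qquad\phi:=\frac1h .$$

**Theorem 1.2.** *(i) If $\limsup_{r\to\infty}\psi(r)/\phi(r)<\infty$, then for every $\Psi\in\mathcal M_+$, a.s.,*
$$\limsup_{t\to\infty}\frac{|X_t|}{\Psi(t)}=0\text{ or }\infty\quad\text{according as}\quad\int^\infty\frac{dt}{\phi(\Psi(t))}<\infty\text{ or }=\infty.$$

*(ii) If $\limsup_{r\to\infty}\psi(r)/\phi(r)=\infty$, then there is $\Psi\in\mathcal M_+$ with $\limsup_{t\to\infty}|X_t|/\Psi(t)=1$ a.s.*

When single jumps are negligible, the whole path can be approximated.

**Theorem 1.3.** *Let $\Psi\in\mathcal M_+$ satisfy $\limsup|Y_t|/\Psi(t)<\infty$ and $\int^\infty T(\varepsilon\Psi(t))dt<\infty$ for all $\varepsilon>0$. On an enlarged probability space there is a copy of $Y$, independent of $\omega$, such that $X_t-Y_t=o(\Psi(t))$ a.s.*

**Corollary 1.4.** *The walk $X$ satisfies (1.1) if and only if $m_2<\infty$. In that case it can be coupled with a non-degenerate Brownian motion $B$ so that $X_t-B_t=o(\sqrt{t\log\log t})$ a.s.*

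**Remark 1.5.** Condition (A2) excludes recurrent models and percolation clusters with holes. Thus our results do not contain [13], nor all of [10, Theorem 3.1], which allows other graphs and vanishing nearest-neighbour weights. The recurrent case behaves differently: on $\mathbb Z$, the walk on long-range percolation can be diffusive although $m_2=\infty$ [11].

The proof uses neither a Harnack inequality nor a heat kernel lower bound. It has three parts.

1. We prove that the quenched characteristic function of $X$ concentrates at a polynomial rate, without any moment assumption (Proposition 3.2).
2. We identify its exponent by adding the long edges gradually (Propositions 3.3 and 3.4). This couples $X$ and $Y$ along a polynomial sequence of times.
3. Between these times, $X$ may cross a long edge and quickly return, which $Y$ does not imitate. Such excursions prevent convergence in the Skorohod topology [11]. We show that they do not change the limsup.

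Several tools have precedents. The Efron–Stein inequality is combined with Green function or heat kernel bounds in [15, 12]. Subcritical clusters of large conductances appear in [1]. The single-edge formula is classical in effective medium theory [21]. The coupling follows the method of [3], and the chaining goes back to [9].

Section 2 gives examples. Section 3 contains the estimates, and Section 4 proves the results above. Appendix A treats time changes.

**Notations.** The constants $c,C$ depend on the law of $\omega$ and on parameters fixed in the argument, and may change from line to line. We write $P^x_\omega$ for the quenched law, $\mathbb P$ for the annealed law and $\tau_x$ for the shift. *Mass transport* is the identity $\mathbf E\sum_xf(0,x)=\mathbf E\sum_xf(x,0)$ for shift-covariant $f$ that is non-negative or has an integrable absolute sum.

## 2. LILs for long-range percolation and stable-like conductances

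The following result, proved in Appendix A, covers the other two standard walks.

**Proposition 2.1.** *Suppose that $m:=\mathbf E\sum_z\omega_z<\infty$. Then Theorem 1.1 holds for the constant speed walk and for the discrete time walk, with $Y_{t/m}$ in place of $Y_t$.*

**Example 2.2 (Long-range percolation).** Let $d\ge3$ and $\omega_z\in\{0,1\}$, with $p(z):=\mathbf P(\omega_z=1)$ summable and equal to $1$ for $|z|=1$. Then
$$\nu=p,\qquad\nu_*=\vartheta p,\qquad\text{where }\vartheta:=\mathbf E[(1+g'+g'')^{-1}].$$
Whenever $\sum|z|^2p(z)=\infty$, all limsup constants of $X$ are those of the homogeneous walk with rates $\vartheta p$. The kernel $p$ may be lacunary, anisotropic or have slowly varying tails.

Suppose that $p(z)\asymp|z|^{-d-\alpha}$. Then (1.2) holds for $\alpha<2$, and (1.1) holds for $\alpha>2$. For $\alpha=2$ we have $\psi(r)/\phi(r)\asymp\log r$, so some $\Psi$ gives limsup $1$. The natural candidate $\Psi(t)=\sqrt{t\log t\log\log t}$ gives limsup $\infty$, because $\int^\infty T(C\Psi(t))dt=\infty$ for every $C$.

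**Example 2.3 (Stable-like conductances).** Let $\omega_{xy}=w_{xy}|x-y|^{-d-\alpha}$, where $\alpha<d\wedge2$ and the $w_{xy}$ are i.i.d. and bounded away from zero.

If $\mathbf Ew_{xy}<\infty$, then $\nu(z)\asymp|z|^{-d-\alpha}$ and (1.2) holds. For such weights, a first moment thus replaces the moment and dimension conditions of [10, Theorem 3.1].

If $\mathbf P(w_{xy}>s)\asymp s^{-\beta}$ with $d/(d+\alpha)<\beta<1$, then $\nu(z)\asymp|z|^{-\beta(d+\alpha)}$. In this case (1.2) holds with the smaller index $\beta(d+\alpha)-d$.

## 3. Estimates on characteristic functions and oscillations

### 3.1. Auxiliary estimates

For large $t$, define $a(t)$ by $h(a(t))=1/t$, and put $V(t):=a(t)^2/t$. Since $r^2h(r)$ is non-decreasing with limit $m_2$, for $r\le R$ and $s\le t$ we have
$$h(r)\le (R/r)^2h(R),\qquad V(t)\uparrow m_2,\qquad a(s)\le\sqrt{s/t}\,a(t).\tag{3.1}$$
We also use the elementary bounds
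$$\sup_{|\xi|\le1/r}\Phi_\nu(\xi)\le2h(r),\qquad r^d\int_{|\xi|\le1/r}(1-\cos\xi\cdot x)\,d\xi\ge c\Big(1\wedge\frac{|x|^2}{r^2}\Big).\tag{3.2}$$
Set $\delta:=(d/\alpha-1)\wedge\frac12$ and $\gamma:=\delta/960$.

Fix $K\ge1$ with $\sum_z\mathbf P(\omega_z>K)\le1/2$. Call an edge *heavy* if its conductance exceeds $K$, and *light* otherwise. Let $\mathcal C(x)$ be the cluster of $x$ in the graph of heavy edges, and let
$$D(x):=\sum_{y\in\mathcal C(x)}\Big(1+\sum_{y'}\omega_{yy'}\mathbf 1_{\{\omega_{yy'}\le K\}}\Big).$$

We need modified environments. Let $\lambda\in(0,1]$, and let $\rho\le\infty$ satisfy $T(\rho)\le\lambda/4$. Take i.i.d. uniform variables $U_e$, independent of $\omega$, and numbers $p\in[0,1]$, $L>K$. Replace $\omega_e$ by $(\omega_e\wedge L)\mathbf 1_{\{U_e\le p\}}$ on every edge longer than $\rho$. We call the result a *$\lambda$-admissible field*. This includes $\omega$ itself, with $\rho=\infty$. The modification does not increase $D$ or $\nu$, so the constants below are uniform over admissible fields.

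Let $\mathcal R_t$ be the number of vertices visited by time $t$, and let $G_\lambda(x,y):=\int_0^\infty e^{-\lambda t}p_t(x,y)dt$.

**Lemma 3.1.** *(i) For every $n$, $\mathbf E[D(0)^n\mid\omega_z]\le C_n$, uniformly in $z$.*

*(ii) In an admissible field, the walk does not explode and the environment seen from the walk is stationary. Moreover, $\mathbb E\mathcal R_t^n\le C_n(1+t)^n$.*

*(iii) Suppose that a non-explosive environment dominates $\kappa$ on all edges of length at most $\rho$, where $T(\rho)\le\lambda/4$. Then*
$$G_\lambda(x,y)\le C,\qquad\sum_xG_\lambda(x,y)^2\le C\lambda^{\delta-1}.\tag{3.3}$$
*For $\omega$ itself,*
$$D(0)^{-1}\le g\le C,\qquad0\le g-G_\lambda(0,0)\le C\lambda^\delta.\tag{3.4}$$
*In particular, $\nu_*\asymp\nu$.*

**Proof.** (i) The size $|\mathcal C(0)|$ is dominated by the total progeny of a subcritical branching process whose offspring law has exponential moments. Given the heavy edges, the light conductances are independent and bounded by $K$, and their means sum to at most $2K\sum\nu$ at each vertex. Hence $D(0)$ has all moments.

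If $D^-$ is computed with the edge $\{0,z\}$ deleted, then $D(0)\le D^-(0)+D^-(z)+2K$. Here $D^-\le D$ is independent of $\omega_z$.

(ii) The kernel $p_t$ is symmetric and substochastic. By mass transport, $\mathbb E[f(\tau_{X_t}\omega);\text{ no explosion by }t]\le\mathbf Ef$ for $f\ge0$. So the expected number of jumps along light edges before time $t$ is finite. Between these jumps the walk stays in a finite cluster. This excludes explosion, and mass transport then gives stationarity.

We have $\mathcal R_1\le D(X_1)+\sum D(X_{s-})$, where the sum is over light jumps in $[0,1]$. By the Burkholder–Rosenthal inequality, the $n$-th moment of the sum is at most
$$C_n\mathbb E\Big(\int_0^1D(X_s)^2ds\Big)^n+C_n\mathbb E\int_0^1D(X_s)^{n+1}ds\le C_n.$$
Subadditivity gives the bound for all $t$.

(iii) Split Plancherel's formula at $|\xi|=R$, use (A2), and optimize in $R$. For finitely supported $f$, this gives
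$$\|f\|_2^{2+2\alpha/d}\le C\|f\|_1^{2\alpha/d}\sum_e\kappa(e)|\nabla_ef|^2.$$
Edges longer than $\rho$ contribute at most $2T(\rho)\|f\|_2^2$ to the sum. By [6, Theorem 2.1], a Nash inequality with this additional term implies $p_t\le Ct^{-d/\alpha}e^{2T(\rho)t}$. Thus
$$p_t(x,y)\le C(1+t)^{-1-\delta}e^{2T(\rho)t}.$$
Since $\sum_xG_\lambda(x,y)^2=\int_0^\infty te^{-\lambda t}p_t(y,y)dt$, all the upper bounds follow by integration. The Dirichlet principle, with test function $\mathbf 1_{\mathcal C(0)}$, gives $1/g\le D(0)$. □

Changing one conductance preserves non-explosion. Indeed, an exploding path visits each vertex only finitely often, so it eventually avoids that edge. In a non-explosive environment, bounded solutions of the resolvent equation are unique.

### 3.2. A variance estimate without moment conditions

Fix a $\lambda$-admissible field, still denoted by $\omega$, a vector $\xi\in\mathbb R^d$, and a symmetric set $A\subset\mathbb Z^d\setminus\{0\}$. Let $\zeta$ be an independent exponential time of rate $\lambda$, and put $\chi(x):=e^{i\xi\cdot x}$. Define
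$$u(x):=E^x_\omega\big[\chi(X_\zeta);\ \text{no jump with vector in }A\text{ occurs before }\zeta\big],$$
$$w:=u(0),\qquad M:=\mathbf Ew,\qquad F:=\lambda(1-M).$$
Define the currents $I_{xy}:=\omega_{xy}\big(u(x)-\mathbf 1_{\{y-x\notin A\}}u(y)\big)$. Then $|u|\le1$ and
$$\sum_yI_{xy}=\lambda(\chi-u)(x).\tag{3.5}$$

**Proposition 3.2.** *The number $F$ is real, and for every $\varepsilon\in(0,1)$:*

*(a) $\lambda\mathbf E|1-w|^2\le F\le\lambda\wedge C\big(\Phi_\nu(\xi)+\nu(A)\big)$;*

*(b) $\mathbf E\sum_z|I_{0z}|^2\le C_\varepsilon F^{1-\varepsilon}$;*

*(c) $\mathbf E|w-M|^2\le C_\varepsilon\lambda^{\delta-1}F^{1-\varepsilon}$.*

**Proof.** *Step 1: currents in heavy edges.* Put $f(x):=\lambda(\chi-u)(x)-\sum_{y:\,\{x,y\}\text{ light}}I_{xy}$. We claim that every heavy edge $\{x,y\}$ satisfies
$$|I_{xy}|\le2\sum_{x'\in\mathcal C(x)}|f(x')|\le4D(x).\tag{3.6}$$
Treat real and imaginary parts separately, and suppose that $I_{xy}\ne0$. After changing the sign of $u$, and exchanging $x,y$ if necessary when $y-x\notin A$, we may assume $u(x)>0$ and $I_{xy}>0$.

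Sum (3.5) over $S:=\{x'\in\mathcal C(x):u(x')\ge u(x)\}$. Currents along heavy edges inside $S$ with vector outside $A$ cancel. Every other heavy current from a point of $S$ is non-negative, and $I_{xy}$ is one of them. This proves (3.6).

Consequently $\sum_y(|I_{0y}|+|I_{y0}|)\le CD(0)^2$, which is integrable.

*Step 2: proof of (a).* Define non-negative Hermitian forms
$$\mathcal E_{xy}(v,v'):=\begin{cases}\omega_{xy}(v(x)-v(y))\overline{(v'(x)-v'(y))},&y-x\notin A,\\ \omega_{xy}\big(v(x)\overline{v'(x)}+v(y)\overline{v'(y)}\big),&y-x\in A,\end{cases}$$
and $\mathcal E:=\frac12\mathbf E\sum_y\mathcal E_{0y}$. Let $v$ be bounded with $v(x,\omega)=\chi(x)v(0,\tau_x\omega)$. The function $u$ is of this form. By Step 1, (3.5) and mass transport,
$$\mathcal E(u,v)=\lambda\mathbf E\big[(1-w)\overline{v(0)}\big].\tag{3.7}$$
Taking $v=u$ shows that $M\ge0$ and $F=\mathcal E(u,u)+\lambda\mathbf E|1-w|^2$. For general $v$, (3.7) reads $F=\mathcal E(u,v)+\lambda\mathbf E[(1-w)\overline{(1-v(0))}]$. By Cauchy–Schwarz,
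$$F\le\mathcal E(v,v)+\lambda\mathbf E|1-v(0)|^2.$$

Set $v=0$ on clusters containing a heavy edge with vector in $A$. On any other cluster, let $v$ be the value of $\chi$ at its lexicographically first vertex. Put
$$\beta(z):=|1-\chi(z)|^2+\mathbf 1_A(z),\qquad B(x):=|\mathcal C(x)|\sum_{e\subset\mathcal C(x)\text{ heavy}}\beta(e).$$
Then $|v-\chi|^2\le B$. The quantity $\mathcal E_{xy}(v,v)$ vanishes on heavy edges, and is at most $3\omega_{xy}(\beta(y-x)+B(x)+B(y))$ on light edges. Mass transport within clusters and Lemma 3.1(i) give
$$F\le C\sum_z\beta(z)\Big(\nu(z)+\mathbf E[D(0)^2;\omega_z>K]\Big)\le C\sum_z\beta(z)\nu(z).$$
This proves (a).

*Step 3: proof of (b).* Let $\mathfrak e(x):=\lambda|\chi-u|^2(x)+\sum_y\mathcal E_{xy}(u,u)$. Then $\mathbf E\mathfrak e(0)\le2F$, and $\mathfrak e(0)\le CD(0)^2$ by Step 1. Since $|I_{xy}|^2\le\omega_{xy}\mathcal E_{xy}(u,u)$, Cauchy–Schwarz gives
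$$\Big(\sum_{\mathcal C(0)}|f|\Big)^2\le D(0)\sum_{\mathcal C(0)}\mathfrak e .$$
Use (3.6) for heavy edges, followed by mass transport and Hölder's inequality:
$$\mathbf E\sum_z|I_{0z}|^2\le C\mathbf E[D(0)^3\mathfrak e(0)]\le C(\mathbf E\mathfrak e(0))^{1-\varepsilon}\big(\mathbf E[D(0)^{3/\varepsilon}\mathfrak e(0)]\big)^\varepsilon\le C_\varepsilon F^{1-\varepsilon}.$$

*Step 4: proof of (c).* For $e=\{x,y\}$, lower $\omega_e$ to $\kappa(e)\mathbf 1_{\{|e|\le\rho\}}$. Let $u^e$ and $G^e_\lambda$ refer to the resulting environment, which does not depend on $\omega_e$. Subtract the two equations (3.5). Since killing decreases the Green function,
$$|u-u^e|(\cdot)\le G^e_\lambda(\cdot,x)|I_{xy}|+G^e_\lambda(\cdot,y)|I_{yx}|.\tag{3.8}$$
The Efron–Stein inequality and mass transport yield
$$\mathbf E|w-M|^2\le\sum_e\mathbf E|u(0)-u^e(0)|^2\le2\mathbf E\sum_z|I_{0z}|^2\sum_xG_\lambda^{\{0,z\}}(x,0)^2.$$
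Now apply (3.3) and (b). □

### 3.3. The effective Lévy process

In this subsection $A=\emptyset$. We write $F_\lambda(\xi)$ for the value of $F$ in the original environment, and set $\lambda_k:=2^{-k/20}$.

**Proposition 3.3.** *There are symmetric matrices $Q_i$ such that, for large $k$, $i\in\{k,k+1\}$ and $|\xi|\le1/a(2^k)$,*
$$F_{\lambda_i}(\xi)=\Phi_{\nu_*}(\xi)+\tfrac12\xi\cdot Q_i\xi+O(2^{-(1+8\gamma)k}).$$

**Proof.** Put
$$\eta:=2^{-k},\quad\lambda:=\lambda_i,\quad\rho:=a(\lambda^{-6}),\quad L:=2K\lambda^{-\delta/3},\quad\varepsilon:=8\gamma.$$
Then $T(\rho)\le\lambda^6$. Let $\omega^p$ be the admissible field with parameters $\rho,L,p$, and let $u^p,F^p$ be the associated quantities. By Proposition 3.2(a) and (3.2), both $F_\lambda$ and $F^p$ are at most $C\eta$. Write $\nabla_zv:=v(0)-v(z)$.

*Step 1: interpolation.* Let $\omega',\omega''$ be two of the fields $\omega,\omega^p$. Apply (3.7) in each field with the other solution as test function, and subtract:
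$$F''-F'=\tfrac12\mathbf E\sum_z(\omega''_z-\omega'_z)\nabla_zu''\,\overline{\nabla_zu'}.\tag{3.9}$$
For the pair $\omega^1,\omega$, each summand is at most $|I'_{0z}||I''_{0z}|/L$ in modulus. By Proposition 3.2(b),
$$|F_\lambda-F^1|\le C\eta^{1-\varepsilon}/L.$$

For the pair $\omega^p,\omega^{p+s}$, the right side of (3.9) is
$$\frac s2\sum_{|z|>\rho}\mathbf E\big[(\omega_z\wedge L)\nabla_zu^{p+s}\overline{\nabla_zu^p}\ \big|\ p<U_{0z}\le p+s\big].$$
Each expectation is bounded by $4L\nu(z)$, so $p\mapsto F^p$ is Lipschitz.

Let $u^+$ and $u^-$ be the solutions in $\omega^p$ with the conductance of $\{0,z\}$ set to $\omega_z\wedge L$ and to $0$. As $s\downarrow0$, the expectation tends to $\mathbf E[(\omega_z\wedge L)\nabla_zu^+\overline{\nabla_zu^-}]$. Indeed, the walk visits finitely many vertices before $\zeta$, and the other conductances added at these vertices have total mass tending to zero.

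Let $G^-$ be the $\lambda$-Green function of $\omega^p$ with this edge deleted, and put
$$R_z:=G^-(0,0)+G^-(z,z)-2G^-(0,z)\ge0.$$
The resolvent identity gives $\nabla_zu^+=\nabla_zu^-/(1+(\omega_z\wedge L)R_z)$. As $\omega_z$ is independent of $(u^-,R_z)$, the right derivative of $F^p$ is
$$\tfrac12\sum_{|z|>\rho}\mathbf E\big[H_z(R_z)|\nabla_zu^-|^2\big],\qquad H_z(R):=\mathbf E\frac{\omega_z\wedge L}{1+(\omega_z\wedge L)R}.\tag{3.10}$$
Note that $H_z\le L\nu(z)$ and $|H_z'|\le L^2\nu(z)$.

By (3.8) and Proposition 3.2(a),(b),
$$\mathbf E|\nabla_zu^--(1-\chi(z))|^2\le C\eta^{1-\varepsilon}/\lambda=:\sigma^2.$$
Replacing $\nabla_zu^-$ by $1-\chi(z)$ in (3.10) therefore costs at most
$$CL\Big(\sigma\sqrt{\Phi_\nu(\xi)T(\rho)}+\sigma^2T(\rho)\Big)\le C\lambda^2\eta^{1-\varepsilon}.$$

*Step 2: the law of $R_z$.* Obtain $\hat\omega$ from $\omega$ by deleting all edges longer than $\lambda^2\rho$. By (3.1), $T(\lambda^2\rho)\le\lambda^2$, so $\hat\omega$ is admissible.

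For the walk in $\hat\omega$ started at $x$, let $\hat g(x)$ be the expected time spent at $x$ before $\zeta$ and before leaving $B(x,\rho/4)$. For large $k$, this depends only on edges inside $B(x,\rho/2)$. Hence $\hat g(0)$ and $\hat g(z)$ are independent when $|z|>\rho$.

Let $\pi(x)$ be the $P_\omega^x$-probability that, before $\zeta$, the walk makes a jump longer than $\lambda^2\rho$ or visits at least $\lambda^{-2}/4$ vertices. Apply Proposition 3.2(a) with $\xi=0$ and $A=\{|z|>\lambda^2\rho\}$, together with Lemma 3.1(ii). This gives $\mathbf E\pi(x)\le C\lambda$.

Walks in environments between $\hat\omega$ and $\omega$ can be coupled to agree until one of these two events occurs for the walk in $\omega$. Until then, they stay in $B(x,\rho/4)$. The strong Markov property and (3.3) give
$$|R_z-\hat g(0)-\hat g(z)|\le C(\pi(0)+\pi(z)),\qquad|G_\lambda(0,0)-\hat g(0)|\le C\pi(0).$$
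Together with (3.4), this yields
$$|\mathbf EH_z(R_z)-\mathbf EH_z(g'+g'')|\le CL^2\lambda^\delta\nu(z).$$
Removing the cap $L$ costs
$$0\le\nu_*(z)-\mathbf EH_z(g'+g'')\le L^{-1}\mathbf P(\omega_z>L)\,\mathbf E g^{-2}\le C\nu(z)/L.$$
Integrating (3.10) over $p$ and collecting the errors, we obtain
$$F_\lambda=F^0+\sum_{|z|>\rho}\nu_*(z)(1-\cos\xi\cdot z)+O(\lambda^{\delta/3}\eta^{1-\varepsilon}).$$
The error is $O(\eta^{1+8\gamma})$.

*Step 3: short edges.* Let $X^0$ be the walk in $\omega^0$. Then $|X^0_\zeta|\le\rho\mathcal R_\zeta$, and $(\rho|\xi|)^2\le\eta\lambda^{-6}$ by (3.1). Taylor's formula gives
$$F^0=\lambda\mathbb E[1-\cos\xi\cdot X^0_\zeta]=\tfrac\lambda2\mathbb E(\xi\cdot X^0_\zeta)^2+O(\eta^2\lambda^{-15}),$$
$$\sum_{|z|\le\rho}\nu_*(z)(1-\cos\xi\cdot z)=\tfrac12\sum_{|z|\le\rho}\nu_*(z)(\xi\cdot z)^2+O(\eta^2\lambda^{-6}).$$
Both errors are $O(\eta^{5/4})$. The result follows with
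$$Q_i:=\lambda\mathbb E[X^0_\zeta\otimes X^0_\zeta]-\sum_{|z|\le\rho}\nu_*(z)\,z\otimes z.\qquad\square$$

**Proposition 3.4.** *There is a Lévy process $Y$ of the form described in Theorem 1.1, with $Ee^{i\xi\cdot Y_t}=e^{-t\Phi(\xi)}$, and there are symmetric matrices $N_k$ with $\|N_k\|=o(V(2^{k/4}))$, for which the following holds. For large $k$, $2^k\le t\le2^{(1+\gamma)k}$ and $|\xi|\le1/a(2^k)$,*
$$\Big\|E^0_\omega e^{i\xi\cdot X_t}-\exp\big(-t\Phi(\xi)-\tfrac t2\xi\cdot N_k\xi\big)\Big\|_{L^2(\mathbf P)}\le C2^{-\gamma k}.\tag{3.11}$$

**Proof.** Keep $\eta=2^{-k}$ and $\varepsilon=8\gamma$. The operators $f\mapsto E^0_\omega[\chi(X_t)f(\tau_{X_t}\omega)]$ form a strongly continuous self-adjoint contraction semigroup on $L^2(\mathbf P)$. Let $\mathfrak m$ be the spectral measure of the constant function $1$. Then $M=M_\lambda$ and $\mathbf E|w-M|^2$ are the mean and variance of $\lambda/(\lambda+s)$ under $\mathfrak m(ds)$.

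Define $\Lambda_\lambda:=F_\lambda/M_\lambda$, so that $M_\lambda=\lambda/(\lambda+\Lambda_\lambda)$. Differentiation gives
$$\frac{d\Lambda_\lambda}{d\lambda}=\frac{\mathbf E|w-M|^2}{M^2}\ge0.$$
We have $\Lambda_{\lambda_k}=F_{\lambda_k}+O(\eta^2/\lambda_k)\le C\eta$. Hence $M_\lambda\ge c$ on $[\eta,\lambda_k]$. By Proposition 3.2(c), $0\le\Lambda_{\lambda_k}-\Lambda_\eta\le C\lambda_k^\delta\eta^{1-\varepsilon}$. Therefore
$$\Lambda_\eta=\Phi_{\nu_*}(\xi)+\tfrac12\xi\cdot Q_k\xi+O(\eta^{1+8\gamma}).\tag{3.12}$$

For $t\eta\ge1$, the quantity $e^{-ts}$ is a $2t\eta$-Lipschitz function of $\eta/(\eta+s)$. The spectral theorem and Proposition 3.2(c), with $\lambda=\eta$, give
$$\|E^0_\omega\chi(X_t)-e^{-t\Lambda_\eta}\|_{L^2(\mathbf P)}\le Ct\eta^{1+8\gamma}.\tag{3.13}$$

Next we compare successive matrices. The estimates leading to (3.12) also hold with $\lambda_{k+1},Q_{k+1}$ in place of $\lambda_k,Q_k$. Taking $|\xi|=1/a(2^k)$ gives
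$$\|Q_{k+1}-Q_k\|\le C2^{-8\gamma k}V(2^k).\tag{3.14}$$
Thus $Q_k$ may be replaced by $Q_{\lfloor k/4\rfloor}$ in (3.12), at the cost of an error $O(\eta^{1+2\gamma})$.

If $m_2=\infty$, then (3.14) implies $\|Q_k\|=o(V(2^k))$. Take $\Phi:=\Phi_{\nu_*}$ and $N_k:=Q_{\lfloor k/4\rfloor}$.

If $m_2<\infty$, then $Q_k$ converges to a matrix $Q_\infty$. Put $\Gamma:=Q_\infty+\sum_z\nu_*(z)z\otimes z$. By (A2) and Jensen's inequality,
$$F_\lambda\ge\Phi_\kappa(\xi)M^2+\lambda(1-M)^2,$$
which means $\Lambda_\lambda\ge\Phi_\kappa(\xi)$. Letting $k\to\infty$ in (3.12), with $|\xi|=1/a(2^k)\asymp\sqrt\eta$, shows that $\Gamma$ is positive definite.

Choose $\rho_0$ so large that $\Gamma-\sum_{|z|>\rho_0}\nu_*(z)z\otimes z$ is positive definite. Let $Y$ have this Gaussian covariance and Lévy measure $\nu_*\mathbf 1_{\{|z|>\rho_0\}}$. Then $\Phi(\xi)=\Phi_{\nu_*}(\xi)+\frac12\xi\cdot Q_\infty\xi+O(|\xi|^4)$. Take $N_k:=Q_{\lfloor k/4\rfloor}-Q_\infty$.

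In both cases $\Lambda_\eta=\Phi(\xi)+\frac12\xi\cdot N_k\xi+O(\eta^{1+2\gamma})$. Since $\Lambda_\eta\ge0$, (3.11) follows from (3.13). □

By $\nu_*\asymp\nu$, (3.2) and Pruitt's truncation bound [24], for large $r$ we have
$$\sup_{|\xi|\le1/r}\Phi(\xi)\ge c\,h(r),\qquad P\Big(\sup_{s\le t}|Y_s|>r\Big)\le Ct\,h(r).\tag{3.15}$$

### 3.4. Estimates on oscillations

Fix an integer $q$ with $\gamma(q-4)\ge3d+3$, and put
$$t_j:=j^q,\qquad s_j:=t_{j+1}-t_j\asymp t_j/j.$$

**Proposition 3.5.** *Almost surely, for every $\varepsilon>0$ and all large $j$, the following holds. For each $t\in[t_{j-1},t_{j+1}]$, the increment $X_t-X_{t_{j-1}}$ lies within $\varepsilon a(t_j)$ either of $0$ or of a jump made by $X$ in this interval. The same is true for $Y$.*

**Proof.** For $Y$, the probability of two successive oscillations of size $\varepsilon a(t_j)/2$ in the interval is $O(j^{-2})$. This follows from (3.15) and the strong Markov property, and proves the claim for $Y$.

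For $X$, use stationarity to shift the interval to $[0,s]$, where $s=t_{j+1}-t_{j-1}$. Put $b:=j^{-\delta/40}a(t_j)$, and call an edge *long* if its length exceeds $bj^{-1/9}$. By (3.1),
$$h(b)\le j^{\delta/20}/t_j,\qquad sT(bj^{-1/9})\le Cj^{-3/4}.$$
Bisect $[0,s]$ repeatedly, $n=O(\log j)$ times, until the shortest intervals have length $v_0\in[j^{1/10},2j^{1/10}]$. We show that three events have summable probabilities.

*Event 1: in some bisected interval, both halves have increments larger than $b$.* Consider an interval of length $2v$. By reversibility, its probability of doing so is $\mathbf E[P^0_\omega(|X_v|>b)^2]$. By (3.2), this is at most
$$C\sup_{|\xi|\le1/b}\mathbf E|1-E^0_\omega\chi(X_v)|^2.$$
Use the spectral theorem, the inequality $1-e^{-x}\le2x/(1+x)$, and Proposition 3.2 with $\lambda=1/v$. The last expression is at most
$$C\sup_{|\xi|\le1/b}\mathbf E|1-w|^2\le C\big(v^2h(b)^2+v^{1-\delta}h(b)^{1-\theta}\big),\qquad\theta:=\frac{\delta}{40q}.$$
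Summing over all intervals gives
$$Cs^2h(b)^2+Cv_0^{-\delta}s\,h(b)^{1-\theta}\le Cj^{-2+\delta/10}+Cj^{-1-\delta/40}.$$

*Event 2: during some shortest interval, more than $j^{1/9}$ vertices are visited.* By Lemma 3.1(ii), its probability decays faster than any power of $j$.

*Event 3: two distinct long edges are crossed.* Put $l:=j^{1/20}$ and $N:=\lceil sl\rceil$. The probability that $\mathcal R_s>N$ is summable. The total time spent at a visited vertex is exponential with bounded mean. So the probability that one of the first $N$ visited vertices is occupied for longer than $l$ is at most $Ne^{-cl}$.

Construct the walk by attaching a Poisson process of rate $\omega_{xy}$ to each ordered pair $(x,y)$, run in the occupation time at $x$. Mark a long edge if either of its two processes has a point in $[0,l]$. An edge with vector $z$ is marked with annealed probability at most $2l\nu(z)$.

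The next new vertex is determined by the conductances and Poisson processes of the edges meeting the vertices already visited. Given these data, all other edges are still independent with their original laws. Hence the number of marked edges meeting the first $N$ vertices is dominated by a sum of independent Bernoulli variables of total mean at most $2NlT(bj^{-1/9})\le Cj^{-13/20}$. It is at least two with probability $O(j^{-13/10})$.

Outside the two exceptional events above, every crossed long edge is among these marked edges. Thus Event 3 has summable probability.

Now suppose that none of the three events occurs. Call the values of $X$ at the bisection points and endpoints *grid values*. Each midpoint value is within $b$ of one of the two endpoint values. By induction, every grid value in a dyadic interval is within $nb$ of one of that interval's endpoint values.

Starting from $[0,s]$, repeatedly discard a half whose increment is at most $b$. This leaves a shortest interval $J$. Write $\approx$ for equality up to $O(nb)=o(a(t_j))$. The grid values up to the left end of $J$ are $\approx X_0$, and those from its right end onward are $\approx X_s$.

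Within a shortest interval, a piece of path crossing no long edge has diameter at most $b$. If no long edge is crossed at all, we are done. Otherwise there is exactly one such edge, first crossed from $x$ to $y$, and every $X_t$ is within $b$ of $x$, $y$ or a grid value.

- If $J$ contains no crossing, all grid values are $\approx X_0$, and so is $x$.
- If $J$ contains a crossing, the first crossing occurs in or before $J$. So again $x\approx X_0$, and $X_s\approx x$ or $X_s\approx y$.

In both cases, every $X_t-X_0$ is $\approx0$ or $\approx y-x$. The Borel–Cantelli lemma completes the proof. □

## 4. Proofs of Theorems 1.1, 1.2 and 1.3

For a sequence $S$, write $\Delta S_j:=S_{j+1}-S_j$.

**Lemma 4.1.** *Let $r_j\uparrow\infty$. Let $S$ be an $\mathbb R^d$-valued sequence adapted to $(\mathcal F_j)$, and let $S'$ start at zero and have independent increments. Suppose that, for large $j$ and $|\xi|\le j^2/r_{j+1}$,*
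$$E\big|E[e^{i\xi\cdot\Delta S_j}\mid\mathcal F_j]-Ee^{i\xi\cdot\Delta S'_j}\big|\le Cj^{-3d-3}.$$
*Then $S'$ can be realized on an enlarged space, independently of $\mathcal F_0$, with the following property. Almost surely on the event that $S_j=O(r_j)$ or $S'_j=O(r_j)$, we have $S_j-S'_j=o(r_j)$.*

**Proof.** With $r=r_{j+1}$, define the pseudometric
$$d_j(x,y):=\frac{|x-y|}r\wedge\Big[\Big(j-\frac{|x|}r\Big)_++\Big(j-\frac{|y|}r\Big)_+\Big].$$
Let $f$ be $1$-Lipschitz for $d_j$. After subtracting a constant, $f$ is supported in $\{|x|\le jr\}$, is bounded by $j$, and has Euclidean Lipschitz constant at most $1/r$.

Convolve $f$ with a Schwartz approximate identity of width $r/j^2$ whose Fourier transform is supported in $\{|\xi|\le j^2/r\}$. This changes $f$ by $O(j^{-2})$. Hence, for probability measures $\mu,\mu'$,
$$\Big|\int f\,d(\mu-\mu')\Big|\le Cj^{-2}+Cj^{d+1}r^d\int_{|\xi|\le j^2/r}|\hat\mu-\hat\mu'|\,d\xi.$$
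By Kantorovich duality, the $d_j$-transport distance between the conditional law of $\Delta S_j$ and the law of $\Delta S'_j$ has expectation $O(j^{-2})$.

Choose optimal couplings measurably [28, Corollary 5.22], and sample the $\Delta S'_j$ successively using independent randomness. Each has the required law given the past. Moreover, $\sum_jd_j(\Delta S_j,\Delta S'_j)<\infty$ a.s.

On the stated event, the minimum defining $d_j$ is eventually attained by its first term. Kronecker's lemma finishes the proof. □

Set $k_j:=\lfloor\log_2j^{q-4}\rfloor$. For large $j$, (3.11) applies with $k=k_j$ and $t=s_j$, and its error is $O(j^{-3d-3})$. By (3.1), its range of $\xi$ contains $\{|\xi|\le j^2/a(t_j)\}$.

Write $N_{k_j}=N_j^+-N_j^-$ for the decomposition into positive and negative parts, setting both to zero for small $j$. Let $W^\pm$ be centred Gaussian sequences, independent of everything else, with independent increments of covariance $s_jN_j^\pm$. Let $Z$ have independent increments, with $\Delta Z_j$ distributed as $X_{s_j}$ under $\mathbb P$. These increments are symmetric by reversibility.

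Suppose that $r_j\ge a(t_j)$ for large $j$. By (3.11) and stationarity, Lemma 4.1 applies to both pairs
$$(S_j,S'_j)=(X_{t_j}+W^-_j,\ Y_{t_j}+W^+_j)\qquad\text{and}\qquad(S_j,S'_j)=(X_{t_j},Z_j).\tag{4.1}$$
Here $\mathcal F_j$ is generated by $\omega$ and the past of $X$ and $W^-$. The next lemma removes the Gaussian corrections.

**Lemma 4.2.** *Let $r_j\uparrow\infty$. If $Y_{t_j}=O(r_j)$ or $Z_j=O(r_j)$ with positive probability, then $W^\pm_j=o(r_j)$ a.s.*

**Proof.** Let $S'$ be the sequence in the hypothesis, and put $v_n:=2^{nq}V(2^{nq/2})$. For $1\le m\le n$, split the indices between $2^{n-1}$ and $2^n$ into $m$ nearly equal blocks. Each block corresponds to a time interval of length $v\asymp2^{nq}/m$.

By (3.15), choose $|\xi|\le1/a(v)$ with $v\Phi(\xi)\ge c$. For large $n$, we have $v\ge2^{k_j}$ throughout the block. So (3.11) applies, and
$$\sum_js_j|\xi\cdot N_{k_j}\xi|\le v\cdot o(V(v))/a(v)^2=o(1).$$
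The block increment of $S'$ therefore has characteristic function at most $e^{-c}+o(1)$ at $\xi$. With probability at least $c$, its length is at least $c\,a(v)\ge c\sqrt{v_n/m}$.

For any $m$ vectors of length at least $b$, some choice of signs gives a sum of length at least $mb/d$. Independence and symmetry thus give
$$P\big(|S'_{2^n}-S'_{2^{n-1}}|\ge c\sqrt{mv_n}\big)\ge e^{-Cm},\qquad1\le m\le n.$$

By the zero-one law and the second Borel–Cantelli lemma, $\sum_nP(|S'_{2^n}-S'_{2^{n-1}}|>Cr_{2^n})<\infty$ for some $C$. Take $m=\lceil C'r_{2^n}^2/v_n\rceil$ with $C'$ large, whenever this is at most $n$. It follows that, for some $C''$,
$$\sum_n\exp(-C''r_{2^n}^2/v_n)<\infty,$$
since the remaining values of $n$ contribute a convergent series.

The covariance of $W^\pm_{2^{n+1}}$ is $o(v_n)$. By Lévy's inequality and the Gaussian tail bound,
$$\sum_nP\Big(\max_{j\le2^{n+1}}|W_j^\pm|>\varepsilon r_{2^n}\Big)<\infty\quad\text{for every }\varepsilon>0.\qquad\square$$

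**Proof of Theorem 1.1.** *Step 1: reduction to $\Psi\ge a$.* Along every sequence $u_n\to\infty$, we have $\limsup|Y_{u_n}|/a(u_n)=\infty$ a.s. Otherwise, by the zero-one law, a subsequence would converge in law to a symmetric infinitely divisible law with bounded support. That law is $\delta_0$, which contradicts the first bound in (3.15).

So if $\Psi<a$ along a sequence tending to infinity, the limsup for $Y$ is infinite even with $\Psi\vee a$ in place of $\Psi$. It therefore suffices to treat $\Psi$ with $\Psi(t)\ge a(t)$ for large $t$. Put
$$r_j:=\Psi(t_j),\qquad\ell:=\limsup_j\|Y_{t_j}\|/r_j .$$

*Step 2: the times $t_j$.* If $\ell<\infty$, Lemma 4.2 and the first coupling in (4.1) give
$$X_{t_j}-Y_{t_j}=o(r_j)\quad\text{a.s.}\tag{4.2}$$
Here $(Y,W^+)$ is sampled from its conditional law given $S'$, so $Y$ is independent of $\omega$.

Conversely, suppose that $X_{t_j}=O(r_j)$ with positive probability. The second coupling shows that $Z_j=O(r_j)$ with positive probability. Lemma 4.2 and the first coupling then give $\ell<\infty$. Hence, if $\ell=\infty$, both limsups in the theorem are infinite.

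*Step 3: intermediate times.* Let $\ell<\infty$. By (4.2), both limsups are at least $\ell$. It remains to show that they are at most $\ell$. Fix $\varepsilon>0$ and define
$$A_j(x,\varepsilon):=\{z\ne0:\|x+z\|>(\ell+\varepsilon)r_j\}.$$

Condition on $Y_{t_{j-1}}=x$ with $\|x\|\le(\ell+\varepsilon)r_j$, and write $A=A_j(x,2\varepsilon)$. Every $z\in A$ has norm greater than $\varepsilon r_j$, so $s_j\nu(A)\le C/j$. For large $j$, with probability at least $cs_j\nu(A)$, the process $Y$ makes exactly one jump in $A\cup(-A)$ during $[t_{j-1},t_j]$, and this jump lies in $A$.

The rest of the increment is independent and symmetric. With probability at least $1/2$, adding it does not decrease the norm. Thus $\|Y_{t_j}\|>(\ell+2\varepsilon)r_j$ has conditional probability at least $cs_j\nu(A)$. This event occurs only finitely often, so the conditional Borel–Cantelli lemma gives
$$\sum_js_j\,\nu\big(A_j(Y_{t_{j-1}},2\varepsilon)\big)<\infty\quad\text{a.s.}\tag{4.3}$$

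Take a finite $\varepsilon$-net of $\{\|y\|\le\ell+1\}$, and let $y_j$ be a net point nearest to $X_{t_{j-1}}/r_j$. For a net point $y$, put
$$A_{j,y}:=A_j(r_jy,4\varepsilon)\cup\big(-A_j(r_jy,4\varepsilon)\big).$$
By (4.2) and (4.3), $\sum_js_j\nu(A_{j,y_j})<\infty$ a.s.

Apply Proposition 3.2 with $\xi=0$, $A=A_{j,y}$ and $\lambda=1/(t_{j+1}-t_{j-1})$. It gives
$$P^0_\omega(\text{a jump in }A_{j,y}\text{ occurs by time }1/\lambda)\le e(1-w)\le Cs_j\nu(A_{j,y})+e|w-M|,$$
with $\mathbf E|w-M|\le Cs_j^{-\delta/4}$. These expectations are summable over $j$ and over the finite net.

By stationarity, the conditional probabilities, given $\mathcal F_{j-1}$, that $X$ makes a jump in $A_{j,y_j}$ during $[t_{j-1},t_{j+1}]$ are therefore a.s. summable. Apply the conditional Borel–Cantelli lemma to even and odd $j$ separately. For large $j$, every jump $z$ in this interval then satisfies
$$\|X_{t_{j-1}}+z\|\le(\ell+5\varepsilon)r_j.$$
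By Proposition 3.5, for large $j$ and $t\in[t_j,t_{j+1}]$,
$$\|X_t\|\le(\ell+6\varepsilon)r_j\le(\ell+6\varepsilon)\Psi(t).$$
For $Y$, the same bound follows directly from (4.3), the conditional Borel–Cantelli lemma and Proposition 3.5. Let $\varepsilon\downarrow0$. □

**Proof of Theorem 1.3.** By Step 1 above, $\Psi\ge a$ eventually, so we may use the coupling (4.2). The integral condition implies $\sum_js_jT(\varepsilon r_j)<\infty$ for all $\varepsilon>0$.

For either process, a jump longer than $\varepsilon r_j$ occurs in $[t_{j-1},t_{j+1}]$ with probability at most $Cs_jT(\varepsilon r_j)$. For $X$, this is Proposition 3.2(a). By Proposition 3.5, both processes oscillate by $o(r_j)$ on this interval. Together with (4.2), this proves the theorem. □

**Proof of Theorem 1.2.** By Theorem 1.1, it suffices to consider $Y$. For $Y$ the argument is classical [19], and we include it for completeness.

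(i) Here $T\asymp h$. If $\int^\infty h(\Psi(t))dt<\infty$, then (3.1) and (3.15) give
$$\sum_nP\Big(\sup_{t\le2^{n+1}}|Y_t|>\varepsilon\Psi(2^n)\Big)<\infty\quad\text{for all }\varepsilon>0.$$
So the limsup is $0$. If the integral diverges, then $\int^\infty T(C\Psi(t))dt=\infty$ for every $C$. Hence $|Y_t-Y_{t-}|>C\Psi(t)$ at arbitrarily large times, and the limsup is $\infty$.

(ii) We first find $u_k,R_k\to\infty$ such that $Y_{u_k}/R_k$ converges in law to a non-zero centred Gaussian vector. If $m_2<\infty$, this is the central limit theorem.

Otherwise, choose $\rho_k\to\infty$ and $R_k/\rho_k\to\infty$ with $R_k^2T(\rho_k)=o(\rho_k^2h(\rho_k))$, and put $u_k:=1/h(R_k)$. Then $R_k^2h(R_k)\sim\rho_k^2h(\rho_k)$ and $u_kT(\rho_k)\to0$. So jumps longer than $\rho_k$ are absent by time $u_k$ with probability tending to one. The remaining jumps are $o(R_k)$ and have total variance comparable to $R_k^2$. Lindeberg's theorem applies along a subsequence.

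Pass to a subsequence along which $u_k,R_k$ increase, the Prokhorov distance to the limit is at most $k^{-2}$, and $P(|Y_{u_{k-1}}|>R_k)\le k^{-2}$. For large $k$, set $\Psi:=R_k\sqrt{\log k}$ on $(u_{k-1},u_k]$. Gaussian tail bounds and Lévy's inequality give, for suitable $C,c>0$,
$$\sum_kP\Big(\sup_{t\le u_k}|Y_t|>C\Psi(u_k)\Big)<\infty,\qquad\sum_kP\big(|Y_{u_k}-Y_{u_{k-1}}|>c\Psi(u_k)\big)=\infty.$$
By the two Borel–Cantelli lemmas, the limsup is a positive finite constant. Multiply $\Psi$ by this constant. □

**Proof of Corollary 1.4.** We have $E|Y_1|^2<\infty$ if and only if $m_2<\infty$. The equivalence follows from Theorem 1.1, the Hartman–Wintner theorem and its converse [27]. The converse states that i.i.d. sums with infinite variance have infinite limsup in (1.1).

If $m_2<\infty$, Theorem 1.3 applies with $\Psi(t)=\sqrt{t\log\log t}$. Centred i.i.d. sums in $\mathbb R^d$ with finite variance can be coupled with Brownian motion with error $o(\sqrt{n\log\log n})$ [26, 23]. Apply this to $(Y_n)$. The oscillations of $Y$ and $B$ on $[n,n+1]$ are $o(\sqrt n)$ a.s., so composing the two couplings gives the result. □

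## Appendix A. Proof of Proposition 2.1

Let $c(\beta):=\limsup_t\|Y_{\beta t}\|/\Psi(t)$. We first show that $c$ is continuous as a function into $[0,\infty]$.

If $\beta<\beta'$, then $Y_{\beta\cdot}$ is the average of the two processes $Y_{\beta\cdot}\pm Y'_{(\beta'-\beta)\cdot}$, where $Y'$ is an independent copy of $Y$. Both have the law of $Y_{\beta'\cdot}$. Hence $c$ is non-decreasing.

Next, write $Y_{(1+1/n)\beta\cdot}$ as a sum of $n+1$ independent copies of $Y_{\beta\cdot/n}$. Omitting one summand gives a copy of $Y_{\beta\cdot}$. The full sum is $1/n$ times the total of these $n+1$ copies. Thus $c((1+1/n)\beta)\le(1+1/n)c(\beta)$, which proves continuity.

By (A2), the walk is irreducible. Since $\mathbf P$ is ergodic, so is the environment seen from the walk. The constant speed and discrete time walks are $X$ measured in the clocks $\int_0^t\sum_y\omega_{X_sy}\,ds$ and $\#\{\text{jumps by time }t\}$, respectively. Both clocks are a.s. asymptotic to $mt$.

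Apply Theorem 1.1 to the functions $\Psi((m\pm\varepsilon)t)$. Each limsup lies between $c(1/(m+\varepsilon))$ and $c(1/(m-\varepsilon))$. Letting $\varepsilon\downarrow0$ completes the proof. □
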